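# Boson-mediated quantum spin simulators in transverse fields: absence of exact spin-boson decoupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spins driven by a spin-dependent force can be decoupled exactly from the bosons that mediate their interactions, as long as no transverse field acts. In a transverse field, a truncated Magnus series predicts an effective XY model together with residual spin-boson entanglement, but it cannot decide whether this residue vanishes at special times or for special waveforms. In this work we address both questions with no expansion in the coupling or the field. For $N$ ions with a full set of thermal modes, we prove that every piecewise analytic pulse, applied without interruption in a nonvanishing field, maps every pure spin state to a state of full rank $2^N$. For a constant drive and bosons in any Fock state, including the vacuum, we prove that every product spin state has spin-boson Schmidt rank at least $N+1$ at every nonzero time. This holds for any number of modes if the drive lies outside the mode spectrum and the farthest-detuned mode is nondegenerate and has no node. The rank bound is attained by the Dicke model. We also find the exact growth rate governing the tail of the boson distribution at the would-be decoupling times, which is discontinuous at zero field.

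## I. Introduction

Long-range spin models are routinely engineered by coupling spins to bosonic modes, most prominently in trapped-ion crystals [1–3]. A force that couples to a single spin component displaces each mode around a loop in phase space. When the loops close, the propagator factorizes into a spin part and a boson part, at any temperature. Shaped pulses can close the loops of many modes at once [4].

Most models of interest also contain a transverse field, which does not commute with the force. Wang and Freericks showed that phonons then affect the spin dynamics, while suggesting that periodic decoupling might survive in a constant field [5]. Wall, Safavi-Naini, and Rey analyzed this case with a Magnus series in the frame rotating with the field [6]. At second order they found an XY model, a boson-dependent effective field, and modified decoupling times. At third order they found secular spin-boson terms, and concluded that the entanglement never strictly vanishes. That conclusion rests on a truncated series and single-mode numerics, so it does not exclude cancellations between orders at particular times, and it concerns only a constant drive.

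Later work has concentrated on making the residue small. Sheils, Wang, and Katz designed waveforms that suppress it by orders of magnitude, noting that the error term in their displaced frame cannot vanish identically [7]. This leaves open whether its net effect at the end of a pulse can vanish. Rigorous versions of the Magnus expansion for unbounded Hamiltonians give upper bounds on errors [8]. For a single spin, the loss of periodic disentanglement and revivals beyond the rotating wave approximation has been discussed numerically and perturbatively [9, 10].

Here we prove that exact decoupling is impossible, for any number of spins and modes and at any coupling strength. We also bound from below the number of spin states involved. It follows that neither the XY model nor any higher-order refinement of it is exact at any instant.

Our starting point is the sum over spin histories familiar from the spin-boson and Rabi models [11, 12]. We evaluate it between coherent states of very large complex amplitude, where one family of histories dominates and cannot be canceled. The use of a large imaginary field parallels the hyperbolic development of paths [13], and the use of complex time parallels the theory of nonadiabatic transitions [14]. The new elements are the control of the boson back-action for many spins, and a choice of amplitudes that makes a single complex contour work for all spins and modes.

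Section II introduces the models and the sum over histories. Section III states the results, and Sec. IV derives them. Section V discusses their consequences for the XY model, and Sec. VI concludes. The detailed estimates are given in the appendices.

## II. Driven spin-boson models

### A. Ising simulator with a shaped force

We consider $N$ spins and finitely many modes, with interaction-picture Hamiltonian ($\hbar=1$)

$$
H(t)=\sum_{\mu j}\left[\lambda_{\mu j}(t)a_\mu^\dagger+\mathrm{H.c.}\right]\sigma^z_j+\frac12\sum_jB_j(t)\sigma_j^x,\qquad
\lambda_{\mu j}(t)=\tfrac12 g_{\mu j}\Omega_j(t)e^{i\delta_\mu t}. \tag{1}
$$

The couplings $g_{\mu j}$ and detunings $\delta_\mu$ are real, the envelopes $\Omega_j$ are complex, and $U(t)$ denotes the propagator. The model without the optical rotating wave approximation is included: take $\delta_\mu$ to be the mode frequencies and $\Omega_j\propto\cos\omega_Rt$, with $\omega_R$ the beatnote.

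For a constant drive, $\Omega_j=1$ and $B_j=B$, Eq. (1) is the interaction picture of

$$
K=\sum_\mu\delta_\mu a_\mu^\dagger a_\mu+\frac12\sum_{\mu j}g_{\mu j}(a_\mu+a_\mu^\dagger)\sigma_j^z+\frac B2\sum_j\sigma^x_j . \tag{2}
$$

The sign convention of Ref. [6] corresponds to $-K$. One mode with $g_j=g/\sqrt N$ gives the Dicke model, which is the case simulated there.

### B. Single-beam Mølmer-Sørensen scheme

As shown in Ref. [6], driving a single sideband in the Lamb-Dicke regime also leads to Eq. (2) after a spin rotation. The $\delta_\mu$ are then the mode frequencies, and $B$ is the generalized Rabi frequency of the carrier. For transverse modes under uniform illumination, the largest $\delta_\mu$ belongs to the center-of-mass (COM) mode, which is nondegenerate and couples equally to all ions.

### C. Sum over spin histories

The transverse field is bounded, so the Dyson series in it converges in norm. Its terms are labeled by *histories* $\sigma_j(s)=\pm1$, in which each spin flips finitely many times. Along a given history the modes feel the classical forces $F_\mu(s)=\sum_j\lambda_{\mu j}(s)\sigma_j(s)$. Solving the driven oscillators gives

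$$
\langle\sigma^{\rm out}|U(t)|\sigma^{\rm in}\rangle=\sum_{\rm histories}\int\prod_{\rm flips}\left[-\tfrac i2B_j(s)\,ds\right]e^{Y\cdot a^\dagger}e^{X\cdot a}e^{\Phi}, \tag{3}
$$

$$
Y_\mu=-i\int_0^tF_\mu\,ds,\qquad X_\mu=-i\int_0^t\bar F_\mu\,ds,\qquad
\Phi=-\sum_\mu\iint_{s'<s}\bar F_\mu(s)F_\mu(s')\,ds'ds. \tag{4}
$$

## III. Absence of decoupling: overview

We call an envelope *admissible* on $[0,T]$ if this interval splits into finitely many closed pieces, on each of which the envelope is analytic and not identically zero. Jumps between pieces are allowed. Segmented pulses, smooth ramps, and the multitone waveforms of Ref. [7] are admissible, provided the force is not switched off for a finite time.

**Theorem 1 (shaped pulses).** *Let the envelopes be admissible, and let each $B_j(t)$ be continuous and nowhere zero on $[0,T]$, with $T>0$. Let the bosons start in a state $\rho_b$ with trivial kernel, such as a thermal state at any positive temperature. For a pure spin state $\chi$, set*

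$$\rho_s=\mathrm{Tr}_b\left[U(T)\,(|\chi\rangle\langle\chi|\otimes\rho_b)\,U^\dagger(T)\right].$$

*(a) If each spin couples to at least one mode, then $\operatorname{rank}\rho_s\ge N+1$ for every product state $\chi$. In particular, $U(T)$ is never a tensor product of a spin operator and a boson operator.*

*(b) If the matrix $g_{\mu j}$ has rank $N$, then $\operatorname{rank}\rho_s=2^N$ for every $\chi$.*

The hypothesis of (b) holds when a full branch of normal modes is driven. In that case no spin state is protected, and no spin measurement has an outcome of probability zero.

At zero temperature $\rho_b$ has a kernel, so Theorem 1 does not apply. The second theorem covers this case for a constant drive.

**Theorem 2 (Fock states).** *In Eq. (2) let $B\neq0$, and let all $\delta_\mu$ be nonzero and of one sign. Suppose that one mode, $\mu=1$, has strictly the largest $|\delta_\mu|$, and that $g_{1j}\neq0$ for all $j$. Let $|\mathbf n\rangle$ be any Fock state. Let $\chi$ be a product state or, if the $g_{1j}$ share a sign, any permutation-symmetric state. Then $e^{-iKt}|\chi\rangle|\mathbf n\rangle$ has spin-boson Schmidt rank at least $N+1$ for every real $t\ne0$.*

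Nothing is assumed about the size of $g_{\mu j}$ or $B$. The theorem therefore includes the resonance $B=\delta$, near which the Magnus series of Ref. [6] fails.

The hypotheses on the modes hold automatically for the single-beam scheme of Sec. II B, and for an Ising simulator driven below its transverse band. For a drive above the band, they require that the lowest mode be nondegenerate and have no node.

**Corollary (Dicke model).** *Let $g$, $\delta$, and $B$ be nonzero, and let the mode start in a Fock state. If $\chi$ lies in one spin-$S$ multiplet, the Schmidt rank equals its maximum $2S+1$ at every $t\ne0$. A general $\chi$ is entangled with the mode at every $t\neq0$ unless it is a singlet.*

Indeed, $K$ acts on a spin-$S$ multiplet as it does on the symmetric states of $2S$ spins, so Theorem 2 applies. Projection onto a multiplet commutes with $K$ and cannot increase the Schmidt rank.

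Three examples show that the hypotheses matter.

- If the field vanishes while the force acts, closing the loops decouples the spins exactly.
- If the field may change sign, a pulse with $H(T-t)=-H(t)$ gives $U(T)=1$.
- If the counter-rotating terms in Eq. (2) are dropped, a single spin undergoes vacuum Rabi oscillations and disentangles periodically.

## IV. Absence of decoupling: derivation

Below, $c$, $c'$, and $C$ denote positive constants that are independent of the large parameter $\kappa$ and of the history. They may depend on all physical parameters.

### A. Dominant histories

Taking a boson matrix element of Eq. (3) assigns a number $A[\sigma]$ to each history. We allow the flips to be ordered along a complex contour $s(r)$, with arc length $0\le r\le L$ and $L=O(\log\kappa)$.

Give each spin a *reference history* $\sigma_j^*(r)$, whose number of switches is independent of $\kappa$. The two ends and these switches are the *marked points* of spin $j$. They cut the contour into *segments*. For any history, let $E_j$ be the set where $\sigma_j\ne\sigma_j^*$.

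Suppose that, for some complex rates $\varphi_j(r)$ and some $G\neq0$,

$$
A[\sigma]=G\,\exp\Big(-\sum_j\int_{E_j}\varphi_j\,dr\Big)\,(1+\Theta[\sigma]),\qquad D\equiv\sum_j\int_{E_j}|\varphi_j|\,dr. \tag{5}
$$

For a marked point $x$ of spin $j$, define

$$
I_{jx}=-\frac i2\int B_j\,e^{-\int_{[x,r]}\varphi_j}\,ds(r),\qquad
\bar I_{jx}=\frac12\int |B_j|\,e^{-\frac c2\int_{[x,r]}|\varphi_j|}\,dr. \tag{6}
$$

Here $r$ runs over the segments adjacent to $x$, $[x,r]$ is the interval between the two points, and $c$ is the constant in condition (i) below.

**Lemma.** *Assume that, as $\kappa\to\infty$:*

*(i) $\operatorname{Re}\varphi_j\ge c|\varphi_j|$, and $\int|\varphi_j|\,dr\ge c\kappa$ over each segment.*

*(ii) $|\Theta|\le e^{\epsilon(1+D)}-1$, where $\epsilon\to0$ is independent of the history.*

*(iii) $Q_j\equiv\iint_{r<r'}\exp\big(-\frac c2\int_r^{r'}|\varphi_j|\big)\,dr\,dr'\to0$.*

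*(iv) $|I_{jx}|\ge c'\bar I_{jx}\ge\kappa^{-C}$ at every marked point.*

*Then the sum over histories from $\sigma^{\rm in}$ to $\sigma^{\rm out}$ equals*

$$
G'\prod_{j:\,\sigma_j^{\rm in}\ne\sigma_j^*(0)}I_j^{\rm in}\prod_{j:\,\sigma_j^{\rm out}\ne\sigma_j^*(L)}I_j^{\rm out}\;[1+o(1)], \tag{7}
$$

*where $I_j^{\rm in}=I_{j0}$, $I_j^{\rm out}=I_{jL}$, and $G'$ is $G$ times the product of $I_{jx}$ over all switches.*

The proof is in Appendix A. In both applications $I_j^{\rm in}$ and $I_j^{\rm out}$ tend to zero, which has the following consequence.

Let $\chi$ be a product state. Among the configurations occurring in $\chi$, one differs from $\sigma^*(0)$ on a set of spins contained in the corresponding set of every other. This configuration dominates, so

$$
\text{amplitude}(\chi\to\sigma^{\rm out})=G''\prod_{j:\,\sigma_j^{\rm out}\ne\sigma_j^*(L)}I_j^{\rm out}\;[1+o(1)],\qquad G''\neq0. \tag{8}
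$$

Now flip the spins of $\sigma^*(L)$ one at a time. This gives $N+1$ final configurations, each with an amplitude that is nonzero but negligible compared with the previous one. *These $N+1$ amplitudes are therefore linearly independent functions of $\kappa$.*

### B. Shaped pulses: proof of Theorem 1

Choose complex numbers $u_\mu$, set $z_\mu=i\kappa u_\mu$ and $w_\mu=i\kappa\bar u_\mu$, and consider the spin operator

$$M(\kappa)=\langle0|e^{z\cdot a}\,U(T)\,e^{w\cdot a^\dagger}|0\rangle .$$

If $v\in\ker\rho_s$, then the boson operator $\langle v|U(T)|\chi\rangle\rho_b^{1/2}$ vanishes. Since $\rho_b^{1/2}$ has dense range, it follows that

$$\langle v|M(\kappa)|\chi\rangle=0\quad\text{for all }\kappa\text{ and }u. \tag{9}$$

We keep the contour on the real axis. Equations (3) and (4) give

$$
A[\sigma]=\exp\Big(z\cdot w+\kappa\sum_j\int_0^T\sigma_jf_j\,ds+\Phi\Big),\qquad
f_j(s)=\operatorname{Re}\Big[\Omega_j(s)\sum_\mu u_\mu g_{\mu j}e^{i\delta_\mu s}\Big]. \tag{10}
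$$

For $u$ outside finitely many proper real subspaces, no $f_j$ vanishes identically on a piece. Each $f_j$ then has finitely many zeros, all of finite order. Equation (5) holds with

$$\sigma_j^*=\operatorname{sign}f_j,\qquad \varphi_j=2\kappa|f_j|,\qquad 1+\Theta=e^{\Phi[\sigma]-\Phi[\sigma^*]}.$$

Condition (i) is immediate, and (iii) follows by dominated convergence. For (ii), the kernel of $\Phi$ is bounded, so $|\Phi[\sigma]-\Phi[\sigma^*]|\le C\sum_j|E_j|$. Moreover,

$$|E_j|\le\big|\{s:|f_j(s)|<\kappa^{-1/2}\}\big|+\kappa^{-1/2}D,$$

and the first term tends to zero.

For (iv), the field $B_j$ has one sign, so the integrand of $I_{jx}$ has constant phase. Both $|I_{jx}|$ and $\bar I_{jx}$ are then of order $\kappa^{-1/(p+1)}$, where $p\geq0$ is the larger one-sided order of vanishing of $f_j$ at $x$. The Lemma applies.

By Eqs. (8) and (9), $\ker\rho_s$ meets the span of $N+1$ spin configurations only in zero. This proves (a).

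For (b), write $\Omega_j(s)=\Omega_j^0s^{p_j}+\dots$ near $s=0$, with $\Omega_j^0\neq0$. Then

$$f_j(s)=x_js^{p_j}+\dots,\qquad x_j=\operatorname{Re}\Big[\Omega_j^0\sum_\mu u_\mu g_{\mu j}\Big].$$

Because $g$ has rank $N$, the real-linear map $u\mapsto x$ is onto $\mathbb R^N$. The same holds for the leading coefficients at $s=T$.

Fix any configuration $\sigma'$. There is thus a nonempty open set of $u$ on which $\sigma^*(T)=\sigma'$ and the $x_j$ are nonzero with fixed signs. On this set, Laplace's method gives

$$I_j^{\rm in}=C_j\,(\kappa|x_j|)^{-1/(p_j+1)}[1+o(1)],$$

with $C_j\ne0$ independent of $u$.

Sum Eq. (7) over the configurations in $\chi$. Distinct configurations give distinct monomials in the variables $|x_j|^{-1/(p_j+1)}$. The coefficient of the leading power of $\kappa$ is therefore a nonzero polynomial in these variables, and it is nonzero for almost every $u$ in the open set.

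For such $u$, Eq. (8) holds, and the direction of the vector $M(\kappa)\chi$ converges to $|\sigma'\rangle$. Equation (9) then gives $\langle v|\sigma'\rangle=0$. Since $\sigma'$ was arbitrary, $v=0$. ∎

### C. Fock states: proof of Theorem 2

The operator $K$ is real in the basis of spin configurations and Fock states. Reversing the sign of $t$ or of $K$ therefore amounts to complex conjugation, which preserves the Schmidt rank and the class of initial states. Conjugating by $\sigma^x_j$ reverses the couplings of spin $j$. After a choice of units, we may thus assume

$$t>0,\qquad \delta_1=1,\qquad 0<\delta_\mu<1\ \ (\mu\neq1),\qquad g_{1j}>0.$$

The Schmidt rank is the number of linearly independent functions among

$$\Psi_{\sigma'}(z)=\langle\sigma'|\langle0|e^{z\cdot a}\,U(t)\,|\chi\rangle|\mathbf n\rangle .$$

The weight of a history is now

$$
A[\sigma]=e^{z\cdot Y+\Phi}\prod_\mu\frac{(z_\mu+X_\mu)^{n_\mu}}{\sqrt{n_\mu!}}. \tag{11}
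$$

The forces are $F_\mu=m_\mu e^{i\delta_\mu s}$ and $\bar F_\mu=m_\mu e^{-i\delta_\mu s}$, where $m_\mu(s)=\frac12\sum_jg_{\mu j}\sigma_j(s)$.

The parameter $w$ is no longer available, so the weight oscillates on the real axis and we must deform the contour. Integrating between flips shows that $A$ is an entire function of the flip times. An ordered integral of an entire function along a path depends only on the endpoints of the path. This follows for monomials by repeated integration, and in general from the power series. We may therefore use any piecewise smooth contour from $0$ to $t$ in Eqs. (3) and (4).

Choose $\theta\in(0,\pi/4)$ and an integer $k\ge0$ such that

$$0<t+2\theta-(k+\tfrac12)\pi<\pi, \tag{12}$$

which is possible for every $t>0$. Put $\kappa=e^\tau$ and $\Lambda_\mu=\frac12\sum_jg_{\mu j}$, and take

$$
z_\mu=\frac{\Lambda_\mu}{\delta_\mu}\kappa^{2\delta_\mu}e^{2i\theta}+\tau^2\kappa^{\delta_\mu}. \tag{13}
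$$

The second term serves only to ensure that $X_\mu/z_\mu\to0$.

The contour has three legs. It rises from $0$ to $i\tau$, runs horizontally to $i\tau+k\pi$, and descends to $t$ along the curve constructed in Appendix B.

On this contour the back-action $\Phi$ is large. A reference history that starts with all spins up displaces each mode at $s=0$. That displacement later acts on the spins with a field proportional to $\Lambda_\mu e^{-i\delta_\mu s}$, while the coherent state contributes a field proportional to $z_\mu e^{i\delta_\mu s}$.

The choice (13) combines these two fields into a cosine, with the *same* phase $e^{i\theta}$ for every mode. In terms of $\xi=s+\theta-i\tau$, Appendix C shows that Eq. (5) holds with

$$
\varphi_j=-2i\kappa e^{i\theta}\sigma_j^*f_j(\xi)\frac{ds}{dr},\qquad
f_j(\xi)=\sum_\mu \frac{g_{\mu j}\Lambda_\mu}{\delta_\mu}\kappa^{\delta_\mu-1}\cos[\delta_\mu(\xi-\theta)+\theta]. \tag{14}
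$$

On the horizontal leg $\xi$ is real, so every $f_j$ is real. It converges there, together with its derivative, to $\gamma_j\cos\xi$, where $\gamma_j=g_{1j}\Lambda_1>0$. Hence it has exactly $k$ simple zeros on that leg. We take $\sigma_j^*=+1$ on the first leg, $\sigma_j^*=\operatorname{sign}f_j$ on the second, and $\sigma_j^*=(-1)^k$ on the third.

Appendix C verifies conditions (i)–(iv) and gives

$$
I_j^{\rm in}=\frac{B}{2g_{1j}z_1}[1+o(1)],\qquad
I_j^{\rm out}=\frac{(-1)^kBe^{-it}}{2g_{1j}z_1}[1+o(1)]. \tag{15}
$$

Equation (8) follows for product states. It also holds for symmetric states. There the configurations with the fewest down spins dominate, and by Eq. (15) they contribute with a common phase. In either case, $N+1$ of the functions $\Psi_{\sigma'}$ are linearly independent. ∎

## V. Consequences for the XY model

### A. The would-be decoupling times

The second-order series of Ref. [6] predicts that a single mode returns to its initial Fock state at certain multiples of $2\pi/\delta$. The derivation above also measures how this prediction fails.

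**Proposition.** *Consider one mode, initially in the vacuum, under the hypotheses of Theorem 2. Let $P_n$ be the probability of finding $n$ bosons at a time $t=l\pi/|\delta|$, with $l\geq1$ an integer. Then, for every $B\ne0$,*

$$
\limsup_{n\to\infty}\,(n!\,P_n)^{1/n}=\Big(\sum_j\frac{|g_j|}{|\delta|}\Big)^2 . \tag{16}
$$

*Proof.* An entire function $\sum_n c_nz^n$ has exponential type $\limsup(n!|c_n|)^{1/n}$ [15]. The left side of Eq. (16) is therefore the square of the largest type among the $\Psi_{\sigma'}$. In the units of Sec. IV C, we must show that this type is $2\Lambda$, where $\Lambda=\Lambda_1$.

At $t=l\pi$, Eq. (12) holds with $k=l-1$ for every $\theta\in(0,\pi/4)$. On the reference history,

$$Y=\Lambda[1-(-1)^ke^{it}]+O(\kappa^{-1})=2\Lambda+O(\kappa^{-1}),\qquad \Phi=O(\tau^2\kappa)=o(|z|).$$

All the integrals $I_{jx}$ have the size of a power of $\kappa$. Equation (8) then gives $\log|\Psi_{\sigma'}|/|z|\to2\Lambda\cos2\theta$. Letting $\theta\to0$ shows that the type is at least $2\Lambda$.

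For the upper bound, take any large $z$ and use the rectangular contour $0\to i\tau\to t+i\tau\to t$, with $e^{\tau}=|z|^{1/2}$. Every history has $|Y|\le\Lambda(2+te^{-\tau})$ and $|\Phi|\le\Lambda^2L^2e^\tau$. The flips contribute at most $e^{N|B|L/2}$. Hence $\log|\Psi_{\sigma'}|\le2\Lambda|z|+o(|z|)$. ∎

For the Dicke model, Eq. (16) equals $Ng^2/\delta^2$. This is the value for a coherent state with the largest displacement that the force can produce at zero field. At $B=0$ and even $l$, by contrast, the mode is exactly in its vacuum. An arbitrarily weak field thus changes the left side of Eq. (16) from zero to its full value.

### B. Size of the entanglement

Strict positivity does not mean that the entanglement builds up. Standard analytic perturbation theory [16] gives a complementary upper bound, which we record for comparison.

Take the Dicke model with a symmetric spin state and the mode in its vacuum. Fix $N$, $B\neq0$, and $\delta$, and assume that $n\delta\ne mB$ for all integers $n\ge1$ and $|m|\le N$ with $n+m$ even.

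Parity is conserved, and the assumption makes each unperturbed level $|S_x=m\rangle|0\rangle$ simple within its parity sector. The coupling is relatively bounded, so these levels and their eigenvectors are analytic in $g$. The levels are even in $g$, because $(-1)^{a^\dagger a}$ reverses the coupling. They define a spin Hamiltonian, which second-order perturbation theory gives as

$$
K_{\rm eff}=BS_x-\frac{g^2}{2N(\delta^2-B^2)}\left[\delta\,(S_y^2+S_z^2)+BS_x\right]+O(g^4). \tag{17}
$$

Up to the overall sign and a constant, the $g^2$ term is the XY model of Ref. [6].

The exact eigenvectors differ from the unperturbed ones by $O(g)$. Hence $e^{-iKt}|\chi\rangle|0\rangle$ stays within $O(g)$ of $(e^{-iK_{\rm eff}t}|\chi\rangle)|0\rangle$, uniformly in $t$. The largest Schmidt weight is then $1-O(g^2)$. Combining this with Theorem 2, the entanglement entropy at small $g\neq0$ obeys

$$
0<S_{\rm vN}(t)\le C\,(g/\delta)^2\log|\delta/g|\qquad\text{for all }t\ne0, \tag{18}
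$$

where $C$ depends on $N$ and $B/\delta$. Away from these resonances, the secular third-order terms of Ref. [6] therefore describe only the onset of an effect that remains bounded.

## VI. Conclusions

We have proved that a transverse field removes exact spin-boson decoupling from boson-mediated simulators, at any coupling strength. For a constant drive, the third-order conclusion of Ref. [6] becomes a theorem for many spins and many modes, with a Schmidt rank that is maximal in the Dicke model. At positive temperature no admissible pulse restores decoupling, and with a full set of modes every output state has full rank. Waveform design can thus reduce the phonon error but cannot remove it.

These results have limits. They establish ranks, not a uniform lower bound on the entropy. No such bound exists for Eq. (2), whose discrete spectrum brings the state arbitrarily close to its initial value. Theorem 1 concerns the mixedness of the spins, and does not separate entanglement from classical correlations with the thermal modes. Finally, we have not treated pulses with dark intervals or, at exactly zero temperature, shaped pulses and drives inside the phonon band.

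## Appendix A: Proof of the Lemma

Call a marked point *active* if it is a switch, or if it is an end at which the prescribed spin differs from the reference. Let $\mathcal P$ be the product of $\bar I_{jx}$ over the active points, and let $b$ bound all $|B_j|/2$.

By (i) and (ii), for small $\epsilon$,

$$
|A/G|\le2e^{-cD/2},\qquad |\Theta|\,e^{-cD}\le C\epsilon\,e^{-cD/2}. \tag{A1}
$$

The absolute flip measure of all histories is at most $e^{NbL}$, which is a power of $\kappa$. A history in which some $E_j$ contains a whole segment has $D\ge c\kappa$. Such histories contribute $|G|$ times an exponentially small quantity, which is $o(|G|\mathcal P)$ by (iv).

Now consider any other history. Apart from a set of measure zero, no spin flips exactly at one of its switches, so exactly one side of each switch lies in $E_j$. Hence $E_j$ consists of two kinds of intervals:

- One interval is attached to each active point, with a flip at its free end.
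- Any number of interior intervals may be present, each with a flip at both ends.

Dropping the requirement that the intervals be disjoint can only increase an absolute bound. With the weight $e^{-cD/2}$, the histories with $q$ interior intervals in total therefore contribute at most

$$\mathcal P\,\frac{\big(b^2\sum_jQ_j\big)^q}{q!}.$$

By (iii), the sum over $q\ge1$ is $o(\mathcal P)$. By Eq. (A1), the term $\Theta$ contributes $O(\epsilon\mathcal P)$.

What remains are the histories with $q=0$, evaluated with $\Theta=0$. Their sum is $G\prod I_{jx}$ over the active points, except that the attached intervals must be disjoint. Two overlapping attached intervals together cover a segment, so removing this restriction again changes the result by an exponentially small amount.

The full sum is thus $G\,[\prod I_{jx}+o(\mathcal P)]$. Condition (iv) turns this into Eq. (7). ∎

## Appendix B: The complex-time contour

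We work in the variable $\xi=s+\theta-i\tau$ and write $\rho=e^{-\operatorname{Im}\xi}$. We show that $L=O(\tau)$ and $1\le\rho\le C\kappa$, and that on the first and third legs

$$
\operatorname{Re}\left(-ie^{i\theta}\sigma^*\cos\xi\,d\xi\right)\ge c\,|\cos\xi\,d\xi|,\qquad|\cos\xi|\ge c\rho. \tag{B1}
$$

On the first leg $\xi=\theta-iy$, with $y$ decreasing from $\tau$ to $0$, so $d\xi=i\,dr$. Equation (B1) follows from

$$\operatorname{Re}\left[e^{i\theta}\cos(\theta-iy)\right]=\cos^2\theta\cosh y-\sin^2\theta\sinh y\ge\cos2\theta\cosh y$$

and from $\cos\theta\cosh y\le|\cos\xi|\le\cosh y$.

For the third leg, let $\xi_k=(k+\frac12)\pi$ and

$$p=(-1)^k\sin\xi=\cos(\xi-\xi_k).$$

This function maps the half-strip $|\operatorname{Re}\xi-\xi_k|<\pi$, $\operatorname{Im}\xi<0$ conformally onto the plane cut along $(-\infty,1]$.

The second leg ends at $p_0=\sin\theta$, on the lower lip of the cut. The point $s=t$ corresponds to $p_2=\cos(\alpha-i\tau)$, where $\alpha=t+\theta-\xi_k$. By Eq. (12), $\alpha$ lies in $(-\theta,\pi-\theta)$.

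We define the third leg as the preimage of the broken line

$$p_0\;\to\;p_1=p_0+2e^{-i\theta/2}\;\to\;p_2 .$$

As $\tau\to\infty$, the direction of the second piece tends to $\alpha$. A ray from $p_1$ with direction in $(-\theta,\pi-\theta)$ meets the real axis, if at all, to the right of

$$\sin\theta+2\cos\tfrac\theta2-2\sin\tfrac\theta2\cot\theta=\sin\theta+\frac1{\cos(\theta/2)}>1 .$$

For large $\tau$, the broken line therefore stays in the cut plane after leaving $p_0$, at a distance from $\pm1$ that is bounded below. Consequently

$$|\cos\xi|=|1-p^2|^{1/2}\ge c(1+|p|),\qquad 1\le\rho\le1+2|p|\le C\kappa .$$

This proves the second inequality in Eq. (B1). It also bounds the length of the leg, $\int|dp|/|\cos\xi|$, by $O(\tau)$.

Finally, $\sigma^*\cos\xi\,d\xi=dp$ on this leg, and $\operatorname{Re}(-ie^{i\theta}dp)=|dp|\sin(\theta+\arg dp)$. The sine equals $\sin(\theta/2)$ on the first piece and tends to $\sin(\theta+\alpha)>0$ on the second. This proves the first inequality.

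## Appendix C: Estimates on the contour

**The rates.** Because $\rho\geq1$ and $\delta_\mu<1$ for $\mu\ne1$, Eq. (14) gives $f_j=\gamma_j\cos\xi+o(\rho)$ uniformly. By Eq. (B1), $f_j=\gamma_j\cos\xi\,[1+o(1)]$ on the first and third legs, and $\operatorname{Re}\varphi_j\ge c|\varphi_j|$ there. On the second leg, $\varphi_j=-2i\kappa e^{i\theta}|f_j|$, so $\operatorname{Re}\varphi_j=|\varphi_j|\sin\theta$.

Let $d_j(r)$ be the smaller of $1$ and the distance along the contour to the nearest switch of spin $j$. The zeros of $f_j$ are simple, so

$$|\varphi_j|\ge c\,\kappa\,\rho\,d_j. \tag{C1}$$

An arc of length $x$ therefore has $\int|\varphi_j|\,dr\ge c\kappa\min(x,x^2)$. The lengths of the segments are bounded below, which completes (i). The same bound gives $Q_j=O(\tau\kappa^{-1/2})$, which is (iii).

**The back-action.** Let $m_\mu^*$ be the value of $m_\mu$ on the reference history, and put

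$$\Delta m_\mu=m_\mu-m_\mu^*=-\sum_jg_{\mu j}\sigma_j^*\mathbf 1_{E_j}.$$

The exponent $z\cdot Y+\Phi$ exceeds its reference value by exactly

$$
\sum_\mu\int\Delta m_\mu\,h_\mu\,ds-\sum_\mu\iint_{s'<s}\Delta m_\mu(s)\,\Delta m_\mu(s')\,e^{-i\delta_\mu(s-s')}\,ds'ds, \tag{C2}
$$

where the ordering is along the contour and

$$
h_\mu(s)=-iz_\mu e^{i\delta_\mu s}-\int_0^sm_\mu^*(s')e^{-i\delta_\mu(s-s')}ds'-\int_s^tm_\mu^*(s')e^{i\delta_\mu(s-s')}ds'. \tag{C3}
$$

Write $\rho$ and $\rho'$ for the values at $s$ and $s'$. Then $|e^{i\delta_\mu(s-s')}|=(\rho/\rho')^{\delta_\mu}\le\rho$, so the last term of Eq. (C3) is $O(\tau\rho)$.

The middle term can be integrated exactly, since $m_\mu^*$ is piecewise constant. Its lower limit contributes $-i(\Lambda_\mu/\delta_\mu)e^{-i\delta_\mu s}$, and its upper limit contributes $O(1)$. Each switch has $\rho'=1$ and contributes $O(\rho^{-\delta_\mu})=O(1)$.

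The second part of $z_\mu$ in Eq. (13) contributes a term of modulus $\tau^2\rho^{\delta_\mu}$. Collecting these estimates,

$$
h_\mu=-2i\frac{\Lambda_\mu}{\delta_\mu}\kappa^{\delta_\mu}e^{i\theta}\cos[\delta_\mu(\xi-\theta)+\theta]+O(\tau^2\rho). \tag{C4}
$$

Inserted in Eq. (C2), the main part of Eq. (C4) gives $-\sum_j\int_{E_j}\varphi_j\,dr$, with the rates (14). Let $R$ be the rest of Eq. (C2). The kernel of the double integral has modulus at most $\rho'$, so

$$|R|\le C\tau^2\sum_j\int_{E_j}\rho\,dr .$$

The set where $d_j<\kappa^{-1/2}$ has length $O(\kappa^{-1/2})$, and $\rho=1$ on it. Elsewhere, Eq. (C1) gives $\rho\le C\kappa^{-1/2}|\varphi_j|$. Therefore

$$|R|\le C\tau^2\kappa^{-1/2}(1+D).$$

For the Fock-state factor in Eq. (11), we have $|X_\mu|\le C\tau\kappa^{\delta_\mu}$ and $|z_\mu|\ge\frac12\tau^2\kappa^{\delta_\mu}$. Thus Eq. (5) holds with

$$1+\Theta=e^R\prod_\mu(1+X_\mu/z_\mu)^{n_\mu},$$

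and (ii) holds with $\epsilon=O(1/\tau)$.

**The flip integrals.** At a switch $x$, rescale $\xi-x$ by $\kappa^{-1/2}$. Equation (C1) justifies dominated convergence, and gives

$$
I_{jx}=-\frac{iB}2\left(\frac{\pi}{-i\kappa e^{i\theta}\gamma_j}\right)^{1/2}[1+o(1)],\qquad \bar I_{jx}\asymp\kappa^{-1/2}.
$$

The Gaussian integral converges because $\sin\theta>0$.

Within unit distance of either end of the contour, $\rho\asymp\kappa$ and

$$\varphi_j=-i\sigma_j^*g_{1j}z_1e^{is}\,\frac{ds}{dr}\,[1+o(1)],$$

which is of order $\kappa^2$. The rest of the adjacent segment contributes an exponentially small amount. Rescaling the distance from the end by $\kappa^{-2}$ gives Eq. (15), together with $\bar I_{jx}\asymp\kappa^{-2}$. This proves (iv).
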